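\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\tb}{t_{\mathbf{b}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\IP}{(\mathbf{I}-\mathbf{P})}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sm}{\sqrt{\mu}}

\begin{document}
\title[The Boltzmann equation in an infinite layer: a short proof]{A short proof of global existence and decay for the Boltzmann equation in an infinite layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

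\begin{abstract}
Consider a hard sphere gas between two infinite parallel plates that reflect diffusely. Chen, Duan and Zhang proved that small perturbations of the Maxwellian exist for all time and decay almost as fast as solutions of the two-dimensional heat equation. We give a short proof of their theorem. The macroscopic part is estimated by following one flight from the lower plate to the upper plate, so that no elliptic problems or moment equations are needed. The $L^\infty$ estimate uses Duhamel's formula without iterating it. The same proof removes the restriction $p>2$ on the integrability of the data in frequency. It also gives non-degenerate dissipation of the bulk velocity and the temperature, with no assumption on the time derivative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The gas between two parallel plates is a basic boundary value problem of kinetic theory. Plates at rest and at a common temperature damp the velocity and temperature perturbations of the gas, but they conserve its mass. When the plates are infinite, an excess of mass can only spread along them, and the return to equilibrium is algebraic in time. For the nonlinear Boltzmann equation this was proved by Chen, Duan and Zhang \cite[Theorem 1]{CDZ}. In this paper we prove their theorem again, in a somewhat stronger form, by comparing the solution with the Maxwellian emitted by one of the plates. The only facts from kinetic theory that we quote are the classical properties of the collision operator in Lemma \ref{lem:classical}.

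\subsection{The problem}
Let $\Omega=\R^2\times(-1,1)$, and write $x=(\bar x,x_3)$ and $v=(\bar v,v_3)$. The density $F(t,x,v)\ge0$ obeys
\[
\p_tF+v\cdot\nabla_xF=Q(F,F),\qquad
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B\,[F(u')G(v')-F(u)G(v)]\dd\omega\dd u,
\]
where $B=|(v-u)\cdot\omega|$, $v'=v+[(u-v)\cdot\omega]\omega$ and $u'=u-[(u-v)\cdot\omega]\omega$. Put $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and
\[
\Gamma(f,g)=\mu^{-1/2}Q(\sm f,\sm g),\qquad \cL f=-\Gamma(\sm,f)-\Gamma(f,\sm).
\]
The normalized mass fluxes into the two plates are
\[
z_\pm[f]=\sqrt{2\pi}\int_{\pm v_3>0}f|_{x_3=\pm1}\,\sm\,|v_3|\dd v,\qquad\text{so that } z_\pm[\sm]=1 .
\]
With $F=\mu+\sm f$, the problem with diffuse reflection reads
\begin{equation}\label{eq:f}
\begin{cases}
\p_tf+v\cdot\nabla_xf+\cL f=\Gamma(f,f),\qquad f|_{t=0}=f_0,\\
f|_{x_3=\pm1}=z_\pm[f]\sm\quad\text{for }\pm v_3<0 .
\end{cases}
\end{equation}
The following works are the closest to ours, and we indicate what we take from them.

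\begin{itemize}
\item {\bf Whole space and torus:} The space $L^1_k$ in the Fourier variable was used for the Boltzmann equation by Duan, Liu, Sakamoto and Strain \cite{DLSS}. Duan, Sakamoto and Ueda \cite{DSU} added an $L^p_k$ norm to obtain decay in the whole space. Estimating one frequency at a time, with a time weight adapted to the frequency, is a familiar device; compare \cite{BDMMS,DYZ}.

\item {\bf Bounded domain:} We work within Guo's $L^2$--$L^\infty$ scheme \cite{Guo}. In its usual form, the macroscopic part is estimated by the elliptic test functions of Esposito, Guo, Kim and Marra \cite{EGKM}. The $L^\infty$ bound combines stochastic cycles with a double Duhamel iteration that goes back to Vidav \cite{Vidav}. Recently Chang and Zhong \cite{CZ} replaced the stochastic cycles by the strict contraction of the flux from wall to wall. Lemma \ref{lem:wall} below is a simple form of their observation.

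\item {\bf Estimates along trajectories:} Transporting dissipation along characteristics is the principle of the work on geometric control for linear kinetic equations by Han-Kwan and L\'eautaud \cite{HL} and by Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM}. The latter is quantitative and includes diffusive boundaries. Lemma \ref{lem:macro} follows this principle. In the layer it reduces to one explicit integral, uniformly in the frequency.

\item {\bf Infinite layer and half-space:} Kagei \cite{Kagei} found the diffusive behavior for the compressible Navier--Stokes equations. For the Boltzmann equation, the proof in \cite{CDZ} uses frequency-weighted test functions and stochastic cycles. The test function method was carried over to the half-space in \cite{CCD}. Chen, Duan and Liu \cite{CDL} developed a spectral theory for the layer. In other function spaces it gives sharp rates and convergence to a solution of the heat equation, which we do not address.
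\end{itemize}

\subsection{Main results}
Let $\hat f(t,k,x_3,v)=\int_{\R^2}e^{-ik\cdot\bar x}f\dd\bar x$. Then \eqref{eq:f} becomes
\begin{equation}\label{eq:fhat}
\begin{cases}
\p_t\hat f+i\bar v\cdot k\hat f+v_3\p_{x_3}\hat f+\cL\hat f=\hat\Gamma(\hat f,\hat f),\qquad \hat f|_{t=0}=\hat f_0,\\
\hat f|_{x_3=\pm1}=z_\pm[\hat f]\sm\quad\text{for }\pm v_3<0,
\end{cases}
\end{equation}
where $\hat\Gamma(\hat f,\hat g)(k)=(2\pi)^{-2}\int_{\R^2}\Gamma(\hat f(k-\ell),\hat g(\ell))\dd\ell$. We write
\[
\bP\hat f=\Big(\hat a+\hat{\mathbf b}\cdot v+\hat c\,\frac{|v|^2-3}{2}\Big)\sm
\]
for the orthogonal projection in $L^2_v$ onto the span of $\sm,v_j\sm,|v|^2\sm$, and $P_\gamma\hat f=z_\pm[\hat f]\sm$ at $x_3=\pm1$. We fix $w(v)=e^{\theta|v|^2}$ with $0<\theta<\frac14$. The norms and the notion of solution are described in Section \ref{sec:notation}.

\begin{theorem}\label{thm:main}
Let $1\le p\le\infty$, and let $\sigma=0$ or $0<\sigma<2(1-\frac1p)$. There are $\delta,C>0$ with the following property. If $F_0=\mu+\sm f_0\ge0$ and
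\begin{equation}\label{eq:data}
\e_0:=\|w\hat f_0\|_{L^1_kL^\infty_{x_3,v}}+\|\hat f_0\|_{L^p_kL^2_{x_3,v}}<\delta,
\end{equation}
then \eqref{eq:fhat} has a unique global solution. It satisfies $F=\mu+\sm f\ge0$ and, for every $T>0$,
\begin{equation}\label{eq:main1}
\|(1+t)^{\sigma/2}w\hat f\|_{L^1_kL^\infty_{T,x_3,v}}+\|\hat f\|_{L^p_kL^\infty_TL^2_{x_3,v}}\le C\e_0,
\end{equation}
\begin{equation}\label{eq:main2}
\begin{aligned}
&\|(1+t)^{\sigma/2}\hat f\|_{L^1_kL^\infty_TL^2_{x_3,v}}+\|(1+t)^{\sigma/2}\IP\hat f\|_{L^1_kL^2_{T,x_3,\nu}}
+|(1+t)^{\sigma/2}(I-P_\gamma)\hat f|_{L^1_kL^2_{T,\gamma_+}}\\
&\qquad+\Big\|(1+t)^{\sigma/2}\frac{|k|}{\sqrt{1+|k|^2}}(\hat a,\hat{\mathbf b},\hat c)\Big\|_{L^1_kL^2_{T,x_3}}\le C\e_0,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:main3}
\|(1+t)^{\sigma/2}(\hat{\mathbf b},\hat c)\|_{L^1_kL^2_{T,x_3}}\le C\e_0 .
\end{equation}
\end{theorem}

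\begin{remark}
Theorem 1 of \cite{CDZ} is the case $p>2$, $\sigma=2(1-\frac1p)-2\e>1$, without \eqref{eq:main3}. The case $\sigma=0$ gives global solutions with no use of time decay, as asked for in \cite[Remark 1]{CDZ}. Taking $p=1$ shows that smallness of $\|w\hat f_0\|_{L^1_kL^\infty_{x_3,v}}$ alone suffices for this.
\end{remark}

\begin{remark}
In \cite[Theorem 2]{CDZ}, the bounds for $\hat b_3$ and $\hat c$ carry weights that vanish at $k=0$, unless $\p_t\hat f|_{t=0}$ is also assumed small. Estimate \eqref{eq:main3} needs neither the weights nor that assumption, which answers the question in \cite[Remark 3]{CDZ}. The two-dimensional layer is the subject of a separate theorem in \cite{CDZ} and is not treated here.
\end{remark}

\subsection{Proof strategy}
We study the linear problem at a fixed frequency $k$. Its energy identity controls $\IP g$ and $(I-P_\gamma)g$, and the difficulty is to control $\bP g$.

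Consider particles that cross the layer upwards with velocity in a fixed compact set. Up to terms controlled by the energy identity, they fly freely, leaving with the value $z_-\sm$ and arriving with the value $z_+\sm$. After a Fourier transform in time, with dual variable $\tau$, the flight multiplies $z_-$ by the phase $e^{-2i(\tau+\bar v\cdot k)/v_3}$. This phase depends on $v$, whereas $z_+$ does not. Its variance in $v$ is comparable to $\min\{1,\tau^2+|k|^2\}$, so $|z_-|^2$ is controlled with this weight. It follows that both $\min\{1,|k|\}\,g$ and $g-z_-\sm$ are square integrable in time. This single argument replaces the separate estimates of $\hat a$, $\hat{\mathbf b}$ and $\hat c$ in \cite{CDZ}.

For the $L^\infty$ estimate, the integral part $K$ of $\cL$ satisfies two elementary pointwise bounds. Multiplying them together takes the place of the second Duhamel iteration and of the truncation of the kernels.

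For the nonlinear problem we use $\Gamma(\sm,\sm)=0$, a cancellation exploited in \cite[Section 6]{CDZ} for the two-dimensional layer. It implies that every quadratic term contains a factor $g-z_-\sm$. The contraction mapping theorem then gives the solution directly on $[0,\infty)$.

\subsection{Outline}
Section \ref{sec:prelim} collects the bounds on the collision operator and solves the linear problem. Section \ref{sec:energy} proves the energy and macroscopic estimates. Section \ref{sec:decay} adds the time weight, passes from $L^2$ to $L^\infty$, and proves Theorem \ref{thm:main}.

\subsection{Notation}\label{sec:notation}
We write $A\lesssim A'$ if $A\le CA'$ with $C$ depending at most on $\theta,p,\sigma$. In particular $C$ is independent of $k$ and $T$. In a mixed norm the rightmost norm is taken first. The subscript $T$ refers to $t\in[0,T]$, and $L^2_\nu$ is $L^2(\nu(v)\dd v)$, with $\nu$ as in Lemma \ref{lem:classical}. On the outgoing boundary,
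\[
|g|_{L^2_{T,\gamma_+}}^2=\sum_\pm\int_0^T\int_{\pm v_3>0}|g(t,\pm1,v)|^2|v_3|\dd v\dd t .
\]
For a function $g(t,x_3,v)$ at frequency $k$ we abbreviate $\|g\|_2=\|g\|_{L^2_{T,x_3,v}}$ and $\|g\|_\infty=\|g\|_{L^\infty_{T,x_3,v}}$, and we set
\begin{align*}
\kappa&=\frac{|k|}{\sqrt{1+|k|^2}},&
\cD(g)&=\|g\|_{L^\infty_TL^2_{x_3,v}}+\|\IP g\|_{L^2_{T,x_3,\nu}}+|(I-P_\gamma)g|_{L^2_{T,\gamma_+}},\\
g^\circ&=g-z_-[g]\sm,&
\cE(g)&=\cD(g)+\|g^\circ\|_{L^2_{T,x_3,\nu}}+\kappa\|g\|_2 .
\end{align*}

Solutions are mild solutions. They are Borel functions, defined up to $x_3=\pm1$, that satisfy the equation in integrated form along each characteristic and the boundary condition for $t>0$. For \eqref{eq:fhat} this is required for almost every $k$, together with $\|w\hat f\|_{L^1_kL^\infty_{T,x_3,v}}<\infty$ for every $T$. Suprema in $(t,x,v)$ are true suprema. If \eqref{eq:data} and $F_0\ge0$ are given in the almost everywhere sense, we first change $\hat f_0$ on a null set so that they hold in the pointwise sense.

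\section{Preliminary}\label{sec:prelim}

\subsection{The collision operator}
The next lemma is classical; see \cite[Chapter 3]{Glassey} and \cite[Lemma 3]{Guo}.

\begin{lemma}\label{lem:classical}
One has $\Gamma(\sm,\sm)=0$, $\bP[\Gamma(f,g)+\Gamma(g,f)]=0$, $\cL\bP=0$, and
\begin{equation}\label{eq:gap}
\operatorname{Re}(\cL g,g)_{L^2_v}\gtrsim\|\IP g\|_{L^2_\nu}^2 .
\end{equation}
Moreover $\cL=\nu-K$, where $\nu(v)=2\pi\int|v-u|\mu(u)\dd u$ is comparable to $1+|v|$, and $K$ has a kernel satisfying
\[
|\mathbf k(v,u)|\lesssim\big(|v-u|+|v-u|^{-1}\big)e^{-\Theta},\qquad
\Theta=\frac{|v-u|^2}{8}+\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}.
\]
\end{lemma}

Jensen's inequality gives $\nu\ge2\pi|v|$. Since $\nu$ is convex and even, also $\nu\ge\nu(0)=4\sqrt{2\pi}>2$. From $\Theta\ge\frac14\big||v|^2-|u|^2\big|$ we get $w(v)/w(u)\le e^{4\theta\Theta}$. As $4\theta<1$, the function $\mathbf k(v,u)w(v)/w(u)$ is bounded in $L^1_u$ uniformly in $v$. The kernel itself is bounded in $L^2_u$ uniformly in $v$. Hence
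\begin{equation}\label{eq:K}
|Kg(v)|\lesssim w^{-1}(v)\|wg\|_{L^\infty_v},\qquad |Kg(v)|\lesssim\|g\|_{L^2_v}.
\end{equation}

We split $\Gamma=\Gamma_+-\Gamma_-$, where
\[
\Gamma_+(f,g)=\iint B\sqrt{\mu(u)}f(u')g(v')\dd\omega\dd u,\qquad
\Gamma_-(f,g)=g(v)\iint B\sqrt{\mu(u)}f(u)\dd\omega\dd u .
\]

\begin{lemma}\label{lem:Gamma}
For functions $f,g$ of $v$,
\begin{align}
\|\nu^{-1}w\Gamma(f,g)\|_{L^\infty_v}&\lesssim\|wf\|_{L^\infty_v}\|wg\|_{L^\infty_v},\label{eq:G1}\\
\|\nu^{-1/2}\Gamma(f,g)\|_{L^2_v}&\lesssim\|f\|_{L^2_\nu}\|g\|_{L^2_\nu},\label{eq:G2}\\
|\Gamma_+(f,g)|+|\Gamma_+(g,f)|+|\Gamma_-(g,f)|&\lesssim\|wf\|_{L^\infty_v}\|g\|_{L^\infty_v}.\label{eq:G3}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:G1} follows from $w(v)\le w(u')w(v')$ and $\iint B\sqrt{\mu(u)}\dd\omega\dd u\lesssim\nu(v)$.

By Cauchy--Schwarz, $\nu^{-1}|\Gamma_+(f,g)|^2\le\iint B|f(u')g(v')|^2\dd\omega\dd u$, and the same holds for $\Gamma_-$ without the primes. Integrate in $v$. The map $(u,v)\mapsto(u',v')$ preserves $B\dd u\dd v$, and $B\lesssim\nu(u)\nu(v)$. This gives \eqref{eq:G2}.

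In \eqref{eq:G3}, the bound for $\Gamma_-(g,f)$ follows from $\nu\lesssim w$. Since $B=|u'-u|\lesssim(1+|u|)w(u')$, the bound for $\Gamma_+(f,g)$ follows too. Finally $\Gamma_+(g,f)=\Gamma_+(f,g)$. Indeed, $u'$ and $v'$ are antipodal points of the sphere with diameter $[u,v]$, and they are uniformly distributed on it under $B\dd\omega$. To see this, note that if $\omega$ makes the angle $\phi\le\pi/2$ with $v-u$, then $u'$ has polar angle $2\phi$ on that sphere, and $\cos\phi\sin\phi\dd\phi=\frac14\sin(2\phi)\dd(2\phi)$.
\end{proof}

\subsection{The linear problem}
Fix $k\in\R^2$ and $0<T<\infty$. We consider on $[0,T]$ the problem
\begin{equation}\label{eq:lin}
\begin{cases}
\p_tg+i\bar v\cdot kg+v_3\p_{x_3}g+\cL g=h,\qquad g|_{t=0}=g_0,\\
g|_{x_3=\pm1}=z_\pm[g]\sm\quad\text{for }\pm v_3<0,
\end{cases}
\end{equation}
always with $wg_0$, $\nu^{-1}wh$ and $wg$ bounded. The backward exit time is $\tb=(1\pm x_3)/|v_3|$ for $\pm v_3>0$, and $\tb=\infty$ for $v_3=0$. Put $\nu_k=\nu+i\bar v\cdot k$ and $t_*=\min\{t,\tb\}$. The mild form of \eqref{eq:lin} is, for $\pm v_3\ge0$,
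\begin{equation}\label{eq:mild}
\begin{aligned}
g(t,x_3,v)={}&\mathbf 1_{t\le\tb}e^{-\nu_kt}g_0(x_3-tv_3,v)+\mathbf 1_{t>\tb}e^{-\nu_k\tb}z_\mp[g](t-\tb)\sm\\
&+\int_0^{t_*}e^{-\nu_ks}(Kg+h)(t-s,x_3-sv_3,v)\dd s .
\end{aligned}
\end{equation}
At an outgoing boundary point $\tb=2/|v_3|$. Since $\nu\ge2\pi|v_3|$, we have
\begin{equation}\label{eq:cross}
e^{-\nu\tb/2}\le e^{-2\pi}<\tfrac14\qquad\text{for }x_3=\pm1,\ \pm v_3>0 .
\end{equation}
As in \cite{CZ}, this allows us to absorb the boundary term.

\begin{lemma}\label{lem:wall}
Let $\|\cdot\|_*$ be one of the norms $\|\cdot\|_{L^2_v}$, $\|\cdot\|_{L^\infty_v}$, $\|w\,\cdot\|_{L^\infty_v}$. Let $G(t,x_3,v)$ be bounded, and put $Z=\sup_{t\le T,\pm}|z_\pm[G]|$. If
\[
|G|\le e^{-\nu\tb/2}Z\sm+R\qquad\text{for }t\le T,
\]
then $\sup_{t\le T,x_3}\|G\|_*\lesssim\sup_{t\le T,x_3}\|R\|_*$. The same is true if $G$ and $R$ also depend on $\bar x$ and all suprema include $\bar x$.
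\end{lemma}

\begin{proof}
Apply $z_\pm$ to the hypothesis. By \eqref{eq:cross}, $Z\le\frac14Z+C\sup\|R\|_*$. Thus $Z\lesssim\sup\|R\|_*$, and we insert this in the hypothesis.
\end{proof}

\begin{lemma}\label{lem:exist}
If $wg_0$ and $\nu^{-1}wh$ are bounded, then \eqref{eq:lin} has exactly one solution with $wg$ bounded. If the data depend measurably on $k$, so does the solution.
\end{lemma}

\begin{proof}
Write \eqref{eq:mild} as $g=\Lambda g+g_1$, where $g_1$ collects the terms with $g_0$ and $h$. Then $wg_1$ is bounded. For $\lambda>0$ let $[g]=\|e^{-\lambda t}wg\|_\infty$ and $Z(g)=\sup_{t,\pm}e^{-\lambda t}|z_\pm[g]|\lesssim[g]$. By \eqref{eq:K}, \eqref{eq:cross} and $w\sm\le1$,
\[
[\Lambda g]\le Z(g)+C\lambda^{-1}[g],\qquad Z(\Lambda g)\le\tfrac14Z(g)+C\lambda^{-1}[g].
\]
For $\lambda\ge10C$, the operator $\Lambda$ therefore has norm at most $\frac12$ for the complete norm $[g]+4Z(g)$. The solution is $\sum_{n\ge0}\Lambda^ng_1$.
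\end{proof}

\section{\texorpdfstring{$L^\infty_TL^2_{x_3,v}$}{Energy} estimate and macroscopic dissipation estimate}\label{sec:energy}

The aim of this section is the following bound, which is uniform in $k$ and $T$.

\begin{proposition}[\textbf{Energy estimate}]\label{prop:energy}
The solution of \eqref{eq:lin} satisfies
\[
\cE(g)\lesssim\|g_0\|_{L^2_{x_3,v}}+\|\nu^{-1/2}h\|_2+\|\bP h\|_2^{1/2}\|g\|_2^{1/2}.
\]
\end{proposition}

It is obtained by combining Lemmas \ref{lem:basic} and \ref{lem:macro}.

\subsection{Basic energy estimate}

\begin{lemma}\label{lem:basic}
The solution of \eqref{eq:lin} satisfies $\cD(g)\lesssim\|g_0\|_{L^2_{x_3,v}}+\|\nu^{-1/2}h\|_2+\|\bP h\|_2^{1/2}\|g\|_2^{1/2}$.
\end{lemma}

\begin{proof}
Along each characteristic, $|g|^2$ is absolutely continuous with derivative $2\operatorname{Re}[(h-\cL g)\bar g]$, which is $O(\nu w^{-2})$. We integrate this over $[0,t]\times[-1,1]\times\R^3$. By the boundary condition and the definition of $z_\pm=z_\pm[g]$, the flux through the plate $x_3=\pm1$ is
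\[
\int_{\pm v_3>0}\big(|g|^2-|z_\pm|^2\mu\big)|v_3|\dd v=\int_{\pm v_3>0}|g-z_\pm\sm|^2|v_3|\dd v .
\]
Therefore, with inner products in $L^2_{x_3,v}$,
\[
\|g(t)\|^2_{L^2_{x_3,v}}+|(I-P_\gamma)g|^2_{L^2_{t,\gamma_+}}+2\operatorname{Re}\int_0^t(\cL g,g)\dd s
=\|g_0\|^2_{L^2_{x_3,v}}+2\operatorname{Re}\int_0^t(h,g)\dd s .
\]
The last integral has modulus at most $\|\nu^{-1/2}h\|_2\|\IP g\|_{L^2_{T,x_3,\nu}}+\|\bP h\|_2\|g\|_2$. We conclude by \eqref{eq:gap} and Young's inequality.
\end{proof}

\subsection{Macroscopic dissipation estimate}

\begin{lemma}\label{lem:macro}
The solution of \eqref{eq:lin} satisfies
\[
\|g^\circ\|_{L^2_{T,x_3,\nu}}+\kappa\|g\|_2\lesssim A:=\cD(g)+\|\nu^{-1/2}h\|_2 .
\]
\end{lemma}

\begin{proof}
We use only the velocities in the compact set
\[
U=\big\{v:\ v_3>0,\ \xi(v)\in[1,2]^3\big\},\qquad \xi(v)=\frac{(1,v_1,v_2)}{v_3}.
\]
The map $\xi$ is a diffeomorphism of $U$ onto $[1,2]^3$. On $U$ we have $\frac12\le v_3\le1$, and $\mu$, $\nu$ and the Jacobian of $\xi$ are comparable to $1$. Write $z_\pm=z_\pm[g]$, and let
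\[
r=(\p_t+i\bar v\cdot k+v_3\p_{x_3})g=h-(\nu-K)\IP g .
\]
By \eqref{eq:K}, $\|r\|_{L^2([0,T]\times[-1,1]\times U)}\lesssim A$. We extend $g$, $r$ and $z_\pm$ by zero outside $0\le t\le T$, $|x_3|\le1$.

\medskip
\emph{Step 1. The flight from the lower plate.} For $t\in\R$, $|x_3|\le1$ and $v\in U$, put
\[
q(t,x_3,v)=e^{-i\bar v\cdot k\,\tb}z_-(t-\tb),\qquad \tb=\frac{1+x_3}{v_3}.
\]
Consider the function $s\mapsto e^{-i\bar v\cdot k\,s}g(t-s,x_3-sv_3,v)$ on $[0,\tb]$. It equals $g(t,x_3,v)$ at $s=0$. It equals $q\sm$ at $s=\tb$, unless $t=\tb$. Its derivative has modulus $|r(t-s,x_3-sv_3,v)|$, and it can jump only where $t-s$ is $0$ or $T$. So for $t\ne\tb$,
\[
|g-q\sm|(t,x_3,v)\le\frac1{v_3}\int_{-1}^1\Big|r\Big(t-\frac{x_3-y}{v_3},y,v\Big)\Big|\dd y
+|g(0,x_3-tv_3,v)|+|g(T,x_3-(t-T)v_3,v)| .
\]
Take the norm in $L^2(\R_t\times U)$. The first term contributes at most $CA$, by Cauchy--Schwarz in $y$. The other two contribute at most $C\|g\|_{L^\infty_TL^2_{x_3,v}}$. Hence
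\begin{equation}\label{eq:flight}
\|(g-q\sm)(\cdot,x_3,\cdot)\|_{L^2(\R\times U)}\lesssim A\qquad\text{for every }x_3\in[-1,1].
\end{equation}

\medskip
\emph{Step 2. The arrival at the upper plate.} At $x_3=1$ we have $g-z_+\sm=(I-P_\gamma)g$, which is controlled by $\cD(g)$. So \eqref{eq:flight} gives
\begin{equation}\label{eq:arrival}
\|z_+-q(\cdot,1,\cdot)\|_{L^2(\R\times U)}\lesssim A .
\end{equation}
Let a tilde denote the Fourier transform in $t$, with dual variable $\tau$, and put $\zeta=(\tau,k_1,k_2)$. Then
\[
\tilde q(\tau,x_3,v)=e^{-i(1+x_3)\zeta\cdot\xi(v)}\,\tilde z_-(\tau).
\]
The mean square distance of a function from a constant is at least its variance. Since $\tilde z_+$ does not depend on $\xi$,
\[
\int_{[1,2]^3}\big|\tilde z_+-e^{-2i\zeta\cdot\xi}\tilde z_-\big|^2\dd\xi
\ge\bigg(1-\Big|\int_{[1,2]^3}e^{-2i\zeta\cdot\xi}\dd\xi\Big|^2\bigg)|\tilde z_-|^2
=\bigg(1-\prod_{j=1}^3\frac{\sin^2\zeta_j}{\zeta_j^2}\bigg)|\tilde z_-|^2 .
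\]
Keeping only the factor with the largest $|\zeta_j|$, we see that the last bracket is $\gtrsim\min\{1,|\zeta|^2\}$. By Plancherel's theorem and \eqref{eq:arrival},
\begin{equation}\label{eq:key}
\int_\R\min\{1,|\zeta|^2\}\,|\tilde z_-(\tau)|^2\dd\tau\lesssim A^2 .
\end{equation}
Both $\kappa$ and $|e^{-i(1+x_3)\zeta\cdot\xi}-1|$ are $\lesssim\min\{1,|\zeta|\}$. So \eqref{eq:key} bounds $\kappa\|z_-\|_{L^2(\R)}$ and $\|q(\cdot,x_3,\cdot)-z_-\|_{L^2(\R\times U)}$. Together with \eqref{eq:flight}, this yields
\begin{equation}\label{eq:onU}
\kappa\|z_-\|_{L^2_T}+\|g^\circ\|_{L^2([0,T]\times[-1,1]\times U)}\lesssim A .
\end{equation}

\medskip
\emph{Step 3. All velocities.} A polynomial that vanishes on $U$ is zero. Hence $\|\cdot\|_{L^2(U)}$ is a norm on the five-dimensional range of $\bP$, and it is equivalent there to $\|\cdot\|_{L^2_\nu}$. It follows that every $\varphi\in L^2_\nu$ satisfies
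\[
\|\varphi\|_{L^2_\nu}\lesssim\|\bP\varphi\|_{L^2(U)}+\|\IP\varphi\|_{L^2_\nu}\lesssim\|\varphi\|_{L^2(U)}+\|\IP\varphi\|_{L^2_\nu}.
\]
Apply this to $g^\circ$, noting that $\IP g^\circ=\IP g$. By \eqref{eq:onU} we get $\|g^\circ\|_{L^2_{T,x_3,\nu}}\lesssim A$, and then $\kappa\|g\|_2\lesssim\|g^\circ\|_2+\kappa\|z_-\|_{L^2_T}\lesssim A$.
\end{proof}

\section{Time decay estimate and \texorpdfstring{$L^\infty_{T,x_3,v}$}{pointwise} estimate}\label{sec:decay}

We prove two time-weighted estimates for \eqref{eq:lin}, still at a fixed frequency. The integration in $k$ is done only in Section \ref{sec:proof}.

\subsection{Energy estimate with time decay}

\begin{proposition}[\textbf{Weighted energy estimate}]\label{prop:decay}
Let $k\ne0$, $0\le\alpha\le1$ and $\bP h=0$. The solution of \eqref{eq:lin} satisfies
\[
\cE\big((1+t)^\alpha g\big)\lesssim\kappa^{-2\alpha}\big(\|g_0\|_{L^2_{x_3,v}}+\|\nu^{-1/2}h\|_2\big)+\|(1+t)^\alpha\nu^{-1/2}h\|_2 .
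\]
\end{proposition}

\begin{proof}
For $t_0\ge1$, the function $G=(t_0+t)^\alpha g$ solves \eqref{eq:lin} with datum $t_0^\alpha g_0$ and source $(t_0+t)^\alpha h+\alpha(t_0+t)^{-1}G$. By Proposition \ref{prop:energy}, for some $C_1\ge1$ independent of $t_0$,
\[
\cE(G)\le C_1\Big(t_0^\alpha\|g_0\|_{L^2_{x_3,v}}+\|(t_0+t)^\alpha\nu^{-1/2}h\|_2\Big)+C_1t_0^{-1/2}\|G\|_2 .
\]
Choose $t_0=(2C_1/\kappa)^2$. The last term is then $\frac12\kappa\|G\|_2\le\frac12\cE(G)$. It is finite because $T<\infty$, so it can be absorbed. We conclude with $(1+t)^\alpha\le(t_0+t)^\alpha\le t_0^\alpha+(1+t)^\alpha$.
\end{proof}

\subsection{\texorpdfstring{$L^\infty_{T,x_3,v}$}{Pointwise} estimate with time decay}

\begin{proposition}[\textbf{Weighted $L^\infty$ estimate}]\label{prop:infty}
Let $0\le\alpha\le1$. The solution of \eqref{eq:lin} satisfies
\[
\|(1+t)^\alpha wg\|_\infty\lesssim\|wg_0\|_{L^\infty_{x_3,v}}+\|(1+t)^\alpha\nu^{-1}wh\|_\infty+\|(1+t)^\alpha g\|_{L^\infty_TL^2_{x_3,v}} .
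\]
\end{proposition}

\begin{proof}
Let $A$ be the sum of the first two terms on the right. Put $G=(1+t)^\alpha g$, extended by zero to $|x_3|>1$, and
\[
N=\|wG\|_\infty<\infty,\qquad m=\sup_{t\le T,x_3}\|G(t,x_3)\|_{L^2_v},\qquad E=\|G\|_{L^\infty_TL^2_{x_3,v}} .
\]
For $0\le s\le t$ we have $(1+t)^\alpha\le e^s(1+t-s)^\alpha$, and $e^s\le e^{\nu s/2}$. So \eqref{eq:mild} gives
\[
|G|\le e^{-\nu\tb/2}Z\sm+2Aw^{-1}+J,\qquad
J=\int_0^te^{-\nu s/2}|KG|(t-s,x_3-sv_3,v)\dd s,
\]
with $Z$ as in Lemma \ref{lem:wall}. That lemma, applied with two different norms, yields
\begin{equation}\label{eq:Nm}
N\lesssim A+\|wJ\|_\infty,\qquad m\lesssim A+\sup_{t\le T,x_3}\|J\|_{L^2_v}.
\end{equation}

By \eqref{eq:K}, $wJ\lesssim\nu^{-1}\min\{N,wm\}$. Distinguishing $|v|\ge V$ from $|v|\le V$, we get $\|wJ\|_\infty\lesssim N/V+e^{\theta V^2}m$. For a large fixed $V$, the first inequality in \eqref{eq:Nm} becomes
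\begin{equation}\label{eq:N}
N\lesssim A+m .
\end{equation}

Next we multiply the two bounds in \eqref{eq:K}, which gives $|KG|^2(t,y,v)\lesssim Ne^{-\theta|\bar v|^2}\|G(t,y)\|_{L^2_v}$. Integrating in $\bar v$ and substituting $y=x_3-sv_3$, we find
\[
\int_{\R^3}|KG|^2(t-s,x_3-sv_3,v)\dd v\lesssim\frac Ns\int_{-1}^1\|G(t-s,y)\|_{L^2_v}\dd y\lesssim\frac{NE}{s}.
\]
By Minkowski's inequality, $\|J\|_{L^2_v}\lesssim\sqrt{NE}\int_0^\infty e^{-s}s^{-1/2}\dd s\lesssim\sqrt{NE}$. Now \eqref{eq:Nm} and \eqref{eq:N} give $N\lesssim A+\sqrt{NE}$, and therefore $N\lesssim A+E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Lemma \ref{lem:exist}, the linear solutions on different intervals $[0,T]$ are restrictions of one another. The constants above do not depend on $T$, so the estimates hold with $T=\infty$. For functions $g,h$ of $(t,k,x_3,v)$ and $\beta\ge0$, define the following functions of $k$, with $T=\infty$:
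\begin{align*}
M_\beta(g)&=\|(1+t)^\beta wg\|_\infty,& E_\beta(g)&=\cE\big((1+t)^\beta g\big),\\
N_\beta(h)&=\|(1+t)^\beta\nu^{-1}wh\|_\infty,& H_\beta(h)&=\|(1+t)^\beta\nu^{-1/2}h\|_2 .
\end{align*}
Put $\alpha=\sigma/2<1$ and
\begin{align*}
\|g\|_X&=\|M_\alpha(g)\|_{L^1_k}+\|E_\alpha(g)\|_{L^1_k}+\|E_0(g)\|_{L^p_k},\\
\|h\|_Y&=\|N_\alpha(h)\|_{L^1_k}+\|H_\alpha(h)\|_{L^1_k}+\|H_0(h)\|_{L^p_k}.
\end{align*}
We identify functions that agree for almost every $k$. The space $X$ is then complete: an absolutely convergent series converges uniformly for almost every $k$, and hence in $X$ by Fatou's lemma. The norm $\|\hat f\|_X$ controls the left sides of \eqref{eq:main1} and \eqref{eq:main2}. It also controls that of \eqref{eq:main3}, because $\hat f$ and $\hat f^\circ$ have the same coefficients $\hat{\mathbf b}$ and $\hat c$.

\medskip
\emph{Linear estimate.} Let $\bP h=0$, and let $g$ solve \eqref{eq:lin} for almost every $k$. Propositions \ref{prop:decay} and \ref{prop:infty} give
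\begin{align*}
E_0(g)&\lesssim\|g_0\|_{L^2_{x_3,v}}+H_0(h),\\
E_\alpha(g)&\lesssim\kappa^{-\sigma}\big(\|g_0\|_{L^2_{x_3,v}}+H_0(h)\big)+H_\alpha(h),\\
M_\alpha(g)&\lesssim\|wg_0\|_{L^\infty_{x_3,v}}+N_\alpha(h)+E_\alpha(g).
\end{align*}
We have $\kappa^{-\sigma}\lesssim1+|k|^{-\sigma}\mathbf 1_{|k|\le1}$. By the assumption on $\sigma$, the last function belongs to $L^{p'}(\R^2)$, where $\frac1p+\frac1{p'}=1$. So H\"older's inequality gives $\|\kappa^{-\sigma}\varphi\|_{L^1_k}\lesssim\|\varphi\|_{L^1_k}+\|\varphi\|_{L^p_k}$. Since also $\|g_0\|_{L^2_{x_3,v}}\lesssim\|wg_0\|_{L^\infty_{x_3,v}}$, we obtain
\begin{equation}\label{eq:linear}
\|g\|_X\lesssim\|wg_0\|_{L^1_kL^\infty_{x_3,v}}+\|g_0\|_{L^p_kL^2_{x_3,v}}+\|h\|_Y .
\end{equation}

\medskip
\emph{Bilinear estimate.} Since $\Gamma(\sm,\sm)=0$, any two functions $g_1,g_2$ of $(t,x_3,v)$ satisfy
\[
\Gamma(g_1,g_2)=\Gamma(g_1,g_2^\circ)+\Gamma\big(g_1^\circ,z_-[g_2]\sm\big).
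\]
By \eqref{eq:G2}, at each $(t,x_3)$,
\[
\|\nu^{-1/2}\Gamma(g_1,g_2)\|_{L^2_v}\lesssim\|wg_1\|_\infty\|g_2^\circ\|_{L^2_\nu}+\|g_1^\circ\|_{L^2_\nu}\|wg_2\|_\infty .
\]
We apply this and \eqref{eq:G1} to $g_1=\hat f_1(k-\ell)$ and $g_2=\hat f_2(\ell)$. Minkowski's inequality in $\ell$ gives, for $\beta\in\{0,\alpha\}$,
\begin{align*}
H_\beta\big(\hat\Gamma(\hat f_1,\hat f_2)\big)&\lesssim M_0(\hat f_1)*E_\beta(\hat f_2)+E_\beta(\hat f_1)*M_0(\hat f_2),\\
N_\alpha\big(\hat\Gamma(\hat f_1,\hat f_2)\big)&\lesssim M_0(\hat f_1)*M_\alpha(\hat f_2).
\end{align*}
By Young's convolution inequality, with the factor $M_0\le M_\alpha$ placed in $L^1_k$,
\begin{equation}\label{eq:bilinear}
\|\hat\Gamma(\hat f_1,\hat f_2)\|_Y\lesssim\|\hat f_1\|_X\|\hat f_2\|_X .
\end{equation}

\medskip
\emph{Existence.} For $\hat f\in X$, let $\mathcal S\hat f$ be the solution of \eqref{eq:lin} with datum $\hat f_0$ and source $\hat\Gamma(\hat f,\hat f)$. It exists for almost every $k$, by \eqref{eq:bilinear} and Lemma \ref{lem:exist}. Lemma \ref{lem:classical} and the symmetry $\ell\leftrightarrow k-\ell$ give $\bP\hat\Gamma(\hat f,\hat f)=0$. So by \eqref{eq:linear} and \eqref{eq:bilinear}, for some constant $C_2$,
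\[
\|\mathcal S\hat f\|_X\le C_2\big(\e_0+\|\hat f\|_X^2\big),\qquad
\|\mathcal S\hat f_1-\mathcal S\hat f_2\|_X\le C_2\big(\|\hat f_1\|_X+\|\hat f_2\|_X\big)\|\hat f_1-\hat f_2\|_X .
\]
If $8C_2^2\delta\le1$, then $\mathcal S$ is a contraction of the ball $\|\hat f\|_X\le2C_2\e_0$. Its fixed point solves \eqref{eq:fhat} and satisfies \eqref{eq:main1}--\eqref{eq:main3}.

\medskip
\emph{Uniqueness.} Inverting the Fourier transform in \eqref{eq:mild} shows that every solution of \eqref{eq:fhat} gives a mild solution $f$ of \eqref{eq:f}, with $wf$ bounded on bounded time intervals. Then $\Phi=\sm+f=F/\sm$ satisfies the boundary condition and
\[
(\p_t+v\cdot\nabla_x+\nu_F)\Phi=\Gamma_+(\Phi,\Phi),\qquad \nu_F=2\pi\int_{\R^3}|v-u|F(u)\dd u .
\]
From now on $f$ is the solution just constructed. Since $|wf|\lesssim\delta$, we have $|\nu_F-\nu|\le\nu/2$ if $\delta$ is small. Any mild solution of $(\p_t+v\cdot\nabla_x+\nu_F)\psi=S$ satisfies
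\begin{equation}\label{eq:duhamel}
\psi(t,x,v)=\eta(t_*)\,\psi(t-t_*,x-t_*v,v)+\int_0^{t_*}\eta(s)\,S(t-s,x-sv,v)\dd s,
\end{equation}
where $\eta(s)=\exp\big(-\int_0^s\nu_F(t-s',x-s'v,v)\dd s'\big)$, so that $|\eta(s)|\le e^{-\nu s/2}$.

Let $f'$ be any mild solution of \eqref{eq:f} with the same datum and with $wf'$ bounded on $[0,T_0]$. Put $\Phi'=\sm+f'$ and $\psi=\Phi-\Phi'$. Then $\psi$ vanishes at $t=0$ and satisfies the boundary condition, and \eqref{eq:duhamel} holds with $S=\Gamma_+(\Phi,\psi)+\Gamma(\psi,\Phi')$. Let $n=|\psi|$ and $\mathcal N(T)=\sup_{t\le T,x,v}n$. By \eqref{eq:G3}, $|S(t,x,v)|\le C'\mathcal N(t)$, where $C'$ depends on the bounds for $w\Phi$ and $w\Phi'$. Thus for $t\le T\le T_0$,
\begin{equation}\label{eq:n}
n\le e^{-\nu\tb/2}\sm\sup_{t\le T,\bar x,\pm}z_\pm[n]+C'\int_0^T\mathcal N(s)\dd s .
\end{equation}
Lemma \ref{lem:wall} with the norm $L^\infty_v$ gives $\mathcal N(T)\lesssim C'\int_0^T\mathcal N(s)\dd s$. Hence $n=0$ by Gronwall's inequality. This proves uniqueness. Taking for $f'$ the complex conjugate of $f$ shows also that $f$ is real, and hence that $\eta>0$.

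\medskip
\emph{Positivity.} Now let $n=\max\{-\Phi,0\}$, and define $\mathcal N$ as before. We have
\[
\Phi(u')\Phi(v')\ge-n(u')|\Phi(v')|-|\Phi(u')|n(v'),
\]
so \eqref{eq:G3} gives $\Gamma_+(\Phi,\Phi)(t,x,v)\ge-C'\mathcal N(t)$. Moreover $\Phi\ge0$ at $t=0$, and $z_\pm[\Phi]\ge-z_\pm[n]$. Therefore \eqref{eq:duhamel}, with $\psi=\Phi$ and $S=\Gamma_+(\Phi,\Phi)$, shows that this $n$ also satisfies \eqref{eq:n}. As before $n=0$, that is, $F\ge0$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
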